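# Gorenstein tilting classes over arbitrary rings: a finite type theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moradifar and Yassemi characterized Gorenstein tilting classes over virtually Gorenstein rings whose Gorenstein projective modules form a class $\operatorname{Add}H$. We remove both hypotheses and strengthen the conclusion. Over any ring, a class satisfies their conditions if and only if it is the relative perpendicular class of a set of modules with resolutions $0\to P_n\to\dots\to P_1\to G\to M\to0$, where the $P_i$ are finitely generated projective and $G$ is Gorenstein projective. Every such class is also determined by a single module, in the manner of Bazzoni's characterization of tilting modules. The size of $G$ cannot be bounded, even over a finite-dimensional Gorenstein algebra. We also answer the question of Moradifar and Yassemi on CM-finiteness.

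## 1. Introduction

Let $\Lambda$ be a ring. Modules are left modules. Write $\mathcal{GP}$ for the Gorenstein projective modules and $\mathcal{GP}_n$ for the modules of Gorenstein projective dimension at most $n$.

An exact sequence is *G-exact* if it stays exact under $\operatorname{Hom}(G,-)$ for all $G\in\mathcal{GP}$. The G-exact extensions form a subgroup $\operatorname{Gext}^1(M,X)$ of $\operatorname{Ext}^1(M,X)$. For $M\in\mathcal{GP}_n$, all the functors $\operatorname{Gext}^i(M,-)$ are defined over any ring (Section 2). For $\mathcal S\subseteq\mathcal{GP}_n$ and any class $\mathcal C$, put
$$\mathcal S^\perp=\{X:\operatorname{Gext}^{i}(\mathcal S,X)=0\text{ for all }i\ge1\},\qquad {}^\perp\mathcal C=\{M:\operatorname{Gext}^1(M,\mathcal C)=0\}.$$

We call $\mathcal C$ a *Gorenstein $n$-tilting class* if it satisfies the conditions of [MY, Theorem 5.4]:

- **(i)** ${}^\perp\mathcal C\subseteq\mathcal{GP}_n$.
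- **(ii)** $\mathcal C$ contains the Gorenstein injective modules and is closed under direct sums and summands. If $0\to X'\to X\to X''\to0$ is G-exact and $X'\in\mathcal C$, then $X\in\mathcal C$ if and only if $X''\in\mathcal C$.
- **(iii)** Every module $X$ has a G-exact sequence $0\to X\to V\to L\to0$ with $V\in\mathcal C$ and $L\in{}^\perp\mathcal C$.

A *Gorenstein $n$-tilting module* is a module $T\in\mathcal{GP}_n$ such that $\operatorname{Add}T\subseteq T^\perp$ and every $G\in\mathcal{GP}$ has a finite G-exact coresolution by modules in $\operatorname{Add}T$.

### Previous results

The main theorem of Moradifar and Yassemi [MY, Theorem 5.4] assumes that $\Lambda$ is virtually Gorenstein and that $\mathcal{GP}=\operatorname{Add}H$ for some module $H$. It says that (i)–(iii) then hold exactly when $\mathcal C=T^\perp$ for a Gorenstein $n$-tilting module $T$. This is an analogue of a theorem of Angeleri Hügel and Coelho [AC]. In [MY, Remark 5.6] they ask whether a virtually Gorenstein Artin algebra with an infinitely generated Gorenstein tilting module must be CM-finite.

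Correspondences of this kind are known in more general abelian and exact categories [DWZC, AM, Sa]. They are stated in terms of tilting *subcategories*, which need not be the additive closure of one object.

For ordinary tilting classes much more is known. They are of finite type, by Bazzoni–Herbera [BH] for $n=1$ and by Bazzoni–Šťovíček [BS], building on [ST], in general. Marks and Vitória [MV] extended this to silting complexes. To my knowledge, no finite type theorem has been proved for Gorenstein tilting classes.

### New results

Call $M$ *$n$-finite* if there is an exact sequence
$$0\to P_n\to\dots\to P_1\to G\to M\to0$$
with $G\in\mathcal{GP}$ and all $P_i$ finitely generated projective. Let $\operatorname{Gen}_nT$ be the class of modules $X$ with an exact sequence $T_n\to\dots\to T_1\to X\to0$, where $T_i\in\operatorname{Add}T$. This sequence need not be G-exact.

**Theorem A.** *Let $\Lambda$ be any ring and $n\ge1$. The following are equivalent for a class $\mathcal C$.*

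1. *$\mathcal C$ is a Gorenstein $n$-tilting class.*
2. *$\mathcal C=T^\perp=\operatorname{Gen}_nT$ for a single module $T\in\mathcal{GP}_n$.*
3. *$\mathcal C=\mathcal S^\perp$ for a set $\mathcal S\subseteq\mathcal{GP}_n$, and $\mathcal C$ is closed under direct sums.*
4. *$\mathcal C=\mathcal F^\perp$ for a set $\mathcal F$ of $n$-finite modules.*

Condition (2) has the form of Bazzoni's characterization of tilting modules [Ba]. The next theorem says exactly when $T$ can be taken Gorenstein tilting. It contains [MY, Theorem 5.4] and answers the question above.

**Theorem B.** *For any ring, the following are equivalent.*

1. *There is a Gorenstein tilting module.*
2. *$\mathcal{GP}=\operatorname{Add}H$ for some module $H$.*
3. *For every $n\ge1$, every Gorenstein $n$-tilting class is $T^\perp$ for a Gorenstein $n$-tilting module $T$.*

*A virtually Gorenstein Artin algebra satisfies these conditions if and only if it is CM-finite.*

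**Corollary C.** *Let $\Lambda$ be a CM-finite virtually Gorenstein Artin algebra and $n\ge1$. Consider the classes $\mathcal R\subseteq\mathcal{GP}_n\cap\operatorname{mod}\Lambda$ that contain $\mathcal{GP}\cap\operatorname{mod}\Lambda$ and are closed under summands, G-exact extensions and kernels of G-exact epimorphisms. Then $\mathcal R\mapsto\mathcal R^\perp$ is a bijection from these classes onto the Gorenstein $n$-tilting classes. In particular, the latter are definable.*

In general, the module $G$ in Theorem A(4) cannot be taken finitely generated.

**Theorem D.** *Over every field there is a $24$-dimensional Gorenstein algebra with pairwise distinct Gorenstein $1$-tilting classes $\mathcal C_\beta$, one for each ordinal $\beta\ge1$. For every cardinal $\kappa$, some $\mathcal C_\beta$ is neither definable nor of the form $\mathcal S^\perp$ with all modules in $\mathcal S$ of cardinality at most $\kappa$.*

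The main step is (3)⇒(4) in Theorem A. The proofs in [BH, BS] pass through definability, which fails here by Theorem D. We keep their induction on $n$, but then solve an infinite triangular system of equations directly.

## 2. Relative Ext

In Sections 2 and 3, $\mathcal G$ is any class of modules that contains the projectives, is closed under direct sums, and satisfies $\operatorname{Ext}^{\ge1}(\mathcal G,P)=0$ for all projective $P$. It follows that $\operatorname{Ext}^{\ge1}(\mathcal G,K)=0$ whenever $\operatorname{pd}K<\infty$.

Call a short exact sequence *proper* if it is $\operatorname{Hom}(\mathcal G,-)$-exact. Proper sequences form an exact structure. In particular, proper monomorphisms are closed under composition and pushout. Let $E^1\subseteq\operatorname{Ext}^1$ be the subfunctor of proper extensions.

An *$n$-presentation* of $M$ is an exact sequence
$$0\to K\to G\to M\to0,\qquad G\in\mathcal G,\quad\operatorname{pd}K\le n-1,$$
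where $K=0$ if $n=0$. Let $\mathcal G_n$ be the class of modules that have one. Splicing with a projective resolution of $K$ gives a proper $\mathcal G$-resolution of $M$. The relative Ext groups are therefore
$$E^1(M,X)=\operatorname{Coker}\big(\operatorname{Hom}(G,X)\to\operatorname{Hom}(K,X)\big),\qquad E^{i+1}(M,X)=\operatorname{Ext}^i(K,X)\quad(i\ge1).\tag{2.1}$$
We define $\mathcal S^\perp$ using these groups. For $\mathcal G=\mathcal{GP}$ we have $\mathcal G_n=\mathcal{GP}_n$ by [Ho, Theorem 2.10], and $E^i=\operatorname{Gext}^i$.

We use the following standard facts.

- A short exact sequence whose left term has finite projective dimension is proper. If $\operatorname{pd}M<\infty$, then $E^i(M,-)=\operatorname{Ext}^i(M,-)$.
- $\mathcal G_n$ is closed under direct sums and, by the horseshoe lemma, under proper extensions. Proper sequences induce long exact sequences in the second variable. Proper sequences in $\mathcal G_n$ induce them in the first variable.
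- An epimorphism $V\to L$ with $L\in\mathcal G_n$ is proper exactly when the map $G\to L$ of an $n$-presentation lifts to $V$. Hence a direct sum of proper sequences with right terms in $\mathcal G_n$ is proper.
- If $\operatorname{Ext}^i(-,Y)$, $i\ge1$, vanishes on the factors of a continuous well-ordered filtration, then it vanishes on the filtered module (Eklof's lemma [GT, Lemma 6.2]). In particular, filtrations preserve bounds on projective dimension.

Put $\mathcal L_n(\mathcal C)=\{L\in\mathcal G_n:E^{\ge1}(L,\mathcal C)=0\}$. The next lemma is the Eklof–Trlifaj construction. Unlike the relative version in [MY], it needs no balanced pair.

**Lemma 2.1.** *Let $\mathcal S\subseteq\mathcal G_n$ be a set and $\mathcal C=\mathcal S^\perp$. Every module $X$ has a proper sequence $0\to X\to V\to L\to0$ with $V\in\mathcal C$ and $L\in\mathcal L_n(\mathcal C)$.*

*Proof.* Choose $n$-presentations of the members of $\mathcal S$. Add their kernels and all syzygies of these kernels to $\mathcal S$, with presentations by projectives. This does not change $\mathcal C$. By (2.1), $\mathcal C$ is now the class of modules injective with respect to the chosen inclusions $K\to G$.

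The small object argument gives a continuous chain $(X_\alpha)_{\alpha\le\sigma}$ with $X_0=X$ and $V=X_\sigma\in\mathcal C$, in which each $X_\alpha\to X_{\alpha+1}$ is a pushout of a chosen inclusion $K_\alpha\to G_\alpha$. Put
$$L=V/X,\qquad G_{<\beta}=\bigoplus_{\alpha<\beta}G_\alpha,\qquad N_\beta=\operatorname{Ker}(G_{<\beta}\twoheadrightarrow X_\beta/X).$$
The chain $(N_\beta)$ is continuous. By the snake lemma, projection to $G_\beta$ induces $N_{\beta+1}/N_\beta\cong K_\beta$. So $0\to N_\sigma\to G_{<\sigma}\to L\to0$ is an $n$-presentation, and $E^{\ge2}(L,\mathcal C)=0$ by Eklof's lemma. Since $G_{<\sigma}\to L$ lifts to $V$, the map $V\to L$ is proper.

It remains to extend any $f:N_\sigma\to Y\in\mathcal C$ to $G_{<\sigma}$. Suppose $h_\beta:G_{<\beta}\to Y$ extends $f|_{N_\beta}$. As $G_{<\beta}\cap N_{\beta+1}=N_\beta$, the maps $h_\beta$ and $f$ glue to a map on
$$G_{<\beta}+N_{\beta+1}=G_{<\beta}\oplus K_\beta .$$
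Extend its second component to $G_\beta$ to obtain $h_{\beta+1}$. Take unions at limit ordinals. ∎

## 3. The finite type theorem

A module is *perfect* if it has a finite resolution by finitely generated projectives. It is *$n$-finite* (relative to $\mathcal G$) if it has an $n$-presentation with perfect kernel.

**Theorem 3.1.** *Let $\mathcal S\subseteq\mathcal G_n$ be a set such that $\mathcal C=\mathcal S^\perp$ is closed under direct sums. Then $\mathcal C=\mathcal F^\perp$ for a set $\mathcal F$ of $n$-finite modules.*

Suppose $\mathcal G$ is the class of projectives. After adding a projective summand, an $n$-finite module becomes the direct sum of a perfect module and a free module. So in this case $\mathcal F$ can be taken to consist of perfect modules of projective dimension at most $n$. This case is the theorem of [BS].

We first need a lemma on filtrations. Its closed sets are modelled on those of Hill's lemma [GT, Chapter 7].

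**Lemma 3.2.** *Let $K$ have a filtration $(K_\alpha)_{\alpha\le\sigma}$ with finitely presented factors $S_\alpha=K_{\alpha+1}/K_\alpha$. Let $S_\alpha\subseteq V_\alpha$ be embeddings with $\operatorname{Ext}^1(S_\alpha,\bigoplus_{\beta<\alpha}V_\beta)=0$ for all $\alpha$. Then there are*

- *a map $\psi=(\psi_\alpha):K\to\bigoplus_{\alpha<\sigma}V_\alpha$,*
- *finitely generated submodules $A_\alpha$ with sum $K$, and*
- *finite sets $d(\alpha)\subseteq[0,\alpha)$,*

*with the following property. Call $J\subseteq[0,\sigma)$ **closed** if $d(\alpha)\subseteq J$ for all $\alpha\in J$, and put $K(J)=\sum_{\alpha\in J}A_\alpha$. If $J$ is closed, $\alpha\notin J$ and $d(\alpha)\subseteq J$, then*
$$0\to K(J)\to K(J\cup\{\alpha\})\xrightarrow{\ \psi_\alpha\ }S_\alpha\to0\tag{3.1}$$
*is exact.*

*Proof.* We define compatible maps $K_\alpha\to\bigoplus_{\beta<\alpha}V_\beta$ recursively. At a successor step, extend the given map to $K_{\alpha+1}$ using the Ext hypothesis, and add the component $K_{\alpha+1}\to S_\alpha\subseteq V_\alpha$. At limits take unions. This defines $\psi$.

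Choose $A_\alpha$ finitely generated with $K_{\alpha+1}=K_\alpha+A_\alpha$. Since $S_\alpha$ is finitely presented, $A_\alpha\cap K_\alpha$ is finitely generated. So there is a finite set $d(\alpha)\subseteq[0,\alpha)$ such that $A_\alpha\cap K_\alpha\subseteq K(d(\alpha))$ and $\psi_\beta(A_\alpha)=0$ for all $\beta\notin d(\alpha)\cup\{\alpha\}$.

Let $J$ and $\alpha$ be as in the statement. For $\beta\in J$ we have $\alpha\notin d(\beta)\cup\{\beta\}$, so $\psi_\alpha(K(J))=0$. Also, $\psi_\alpha$ maps $A_\alpha$ onto $S_\alpha$ with kernel $A_\alpha\cap K_\alpha\subseteq K(J)$. This proves (3.1). ∎

Unions and intersections of closed sets are closed, and so are initial segments. By transfinite induction, every finite set lies in a finite closed set $J$. Applying (3.1) to the chains $J\cap[0,\alpha)$ and $J\cup[0,\alpha)$ gives the following.

**(H)** *Every finitely generated submodule of $K$ lies in a submodule $F$ such that $F$ is finitely filtered, and $K/F$ is filtered, by modules among the $S_\alpha$.*

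### Proof of Theorem 3.1

We use induction on $n$, for all $\mathcal G$ simultaneously. For $n=0$ take $\mathcal F=\varnothing$. Let $n\ge1$ and put $\mathcal L=\mathcal L_n(\mathcal C)$. For a module $X$, let
$$0\to X\to V_X\to L_X\to0\tag{3.2}$$
denote a sequence given by Lemma 2.1.

**Step 1. An ordinary cotorsion pair.** Let $\mathcal B=\{X:E^{\ge2}(\mathcal S,X)=0\}$, so that $\mathcal C\subseteq\mathcal B$. In any proper sequence $0\to X\to V\to L\to 0$ with $V\in\mathcal C$, we have $X\in\mathcal B$ if and only if $L\in\mathcal C$. Applied to (3.2), this gives $E^{\ge2}(\mathcal L,\mathcal B)=0$. Applied to direct sums of sequences (3.2), it shows that $\mathcal B$ is closed under direct sums.

By (2.1), $\mathcal B$ is the ordinary perpendicular class of a set of modules of projective dimension at most $n-1$. By induction, applied to the class of projectives, these modules can be taken perfect. We may include $\Lambda$ and their syzygies among them.

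Let $\mathcal A=\{A:\operatorname{Ext}^1(A,\mathcal B)=0\}$, and let $\mathcal A_0$ be a set of representatives of the perfect modules in $\mathcal A$. The Eklof–Trlifaj theorem [GT, Theorem 6.11 and Corollary 6.14] and Eklof's lemma give:

- every module is a quotient of a module in $\mathcal A$ by a submodule in $\mathcal B$;
- $\mathcal A$ consists of the summands of $\mathcal A_0$-filtered modules;
- modules in $\mathcal A$ have projective dimension at most $n-1$, and $\operatorname{Ext}^{\ge1}(\mathcal A,\mathcal B)=0$.

In particular, $\mathcal A_0^\perp=\mathcal B$ and $\mathcal A\subseteq\mathcal L$. Since $E^2(\mathcal L,\mathcal B)=0$, the kernel of any $n$-presentation of a module in $\mathcal L$ lies in $\mathcal A$. Since $\mathcal C$ is closed under direct sums, Lemma 3.2 applies to every $\mathcal A_0$-filtered module, with $V_\alpha=V_{S_\alpha}$.

Call an exact sequence
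$$0\to K\to G\oplus Z\to L\to0\tag{3.3}$$
*good* if $K,Z\in\mathcal A$, $G\in\mathcal G$ and $L\in\mathcal L$. A good sequence is proper, so every map from $K$ to a module in $\mathcal C$ extends to $G\oplus Z$.

If $K\oplus Z$ is a summand of the $\mathcal A_0$-filtered module $U$, then
$$K\oplus U^{(\omega)}\cong U^{(\omega)}\cong Z\oplus U^{(\omega)}$$
by Eilenberg's swindle. So, by adding the identity of $U^{(\omega)}$ to (3.3), we can make both $K$ and $Z$ $\mathcal A_0$-filtered.

**Step 2. Extension on finitely generated submodules.**

*Claim.* For each good sequence (3.3) there is a set $\mathcal F'\subseteq\mathcal L$ of $n$-finite modules with the following property. If $X\in\mathcal B\cap\mathcal F'^\perp$, $f:K\to X$ is a map and $N\subseteq K$ is finitely generated, then some map $G\oplus Z\to X$ agrees with $f$ on $N$.

We may assume that $K$ and $Z$ are $\mathcal A_0$-filtered. Indeed, the claim for the enlarged sequence implies it for the original one: extend $f$ by zero, and restrict the resulting map.

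Given $N$, use (H) to choose $N\subseteq F\subseteq K$ with $F$ perfect and $F,\ K/F\in\mathcal A$. Then choose a perfect $F'\subseteq Z$ with $F',\ Z/F'\in\mathcal A$ and $F\subseteq G\oplus F'$. This gives a proper sequence
$$0\to F\to G\oplus F'\to M_N\to0.\tag{3.4}$$
Take an epimorphism $P\to F'$ with $P$ finitely generated projective. The kernel of $G\oplus P\to M_N$ is an extension of $F$ by $\operatorname{Ker}(P\to F')$. It is therefore perfect, of projective dimension at most $n-1$. So $M_N$ is $n$-finite.

Any map $F\to Y\in\mathcal C$ extends to $K$, because $K/F\in\mathcal A$, and then to $G\oplus Z$. So it extends to $G\oplus F'$. As $F$ and $G\oplus F'$ lie in $\mathcal L$, the long exact sequence of (3.4) gives $M_N\in\mathcal L$.

Let $\mathcal F'$ be the set of all $M_N$. If $X\in\mathcal B\cap\mathcal F'^\perp$, then $f|_F$ extends to $G\oplus F'$ by (3.4). It extends further to $G\oplus Z$, because $Z/F'\in\mathcal A$. This proves the claim.

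**Step 3. The set $\mathcal F$.** Let $S\in\mathcal A_0$. By (3.2), $V_S\in\mathcal L\cap\mathcal C$. Choose an $n$-presentation with epimorphism $G_S\to V_S$. Its kernel lies in $\mathcal A$. Choose also an epimorphism $Z_S\to V_S$ with $Z_S\in\mathcal A$ and kernel in $\mathcal B$. Together they give
$$\pi_S:D_S=G_S\oplus Z_S\to V_S .$$
The kernel of $\pi_S$ is an extension of $Z_S$ by $\operatorname{Ker}(G_S\to V_S)$, so it lies in $\mathcal A$. Hence $\pi_S^{-1}(S)\in\mathcal A$, and
$$0\to\pi_S^{-1}(S)\to D_S\to L_S\to0$$
is good.

Let $\mathcal F$ be the union of $\mathcal A_0$ and the sets that Step 2 gives for these sequences. It consists of $n$-finite modules in $\mathcal L$, so $\mathcal C\subseteq\mathcal F^\perp$.

Fix $X\in\mathcal F^\perp$. Then $X\in\mathcal B$, and Step 2 gives:

**(∗)** *For $S\in\mathcal A_0$, a map $u:S\to X$ and a finitely generated $N\subseteq\pi_S^{-1}(S)$, there is $h:D_S\to X$ with $h|_N=u\pi_S|_N$.*

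It remains to show that $E^1(M,X)=0$ for every $M\in\mathcal S$.

**Step 4. A system of equations.** By Step 1 there is a good sequence $0\to K\to G\oplus Z\to M\to0$ in which $K$ is filtered by modules $S_\alpha\in\mathcal A_0$, $\alpha<\sigma$. Since $E^1(G\oplus Z,X)=0$, it suffices to extend a given map $f:K\to X$ to $G\oplus Z$.

Write $V_\alpha,D_\alpha,\pi_\alpha$ for the data attached to $S_\alpha$, and apply Lemma 3.2. As $\bigoplus V_\alpha\in\mathcal C$, the map $\psi$ extends to a map $G\oplus Z\to\bigoplus V_\alpha$.

Its restriction to $G$ lifts along $\bigoplus G_{S_\alpha}\to\bigoplus V_\alpha$, whose kernel has projective dimension at most $n-1$. Its restriction to $Z$ lifts along $\bigoplus Z_{S_\alpha}\to\bigoplus V_\alpha$, whose kernel lies in $\mathcal B$. We obtain
$$\varphi=(\varphi_\alpha):G\oplus Z\to\bigoplus_{\alpha<\sigma}D_\alpha\qquad\text{with}\quad\pi_\alpha\varphi_\alpha|_K=\psi_\alpha .$$
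We will find maps $h_\alpha:D_\alpha\to X$ with
$$\sum_{\alpha}h_\alpha\varphi_\alpha|_K=f.\tag{3.5}$$
The sum $\sum h_\alpha\varphi_\alpha$ is finite on each element of $G\oplus Z$, so it will be the required extension.

**Step 5. Solving the system.** Call $J$ *saturated* if it is closed and $\varphi_\alpha(K(J))=0$ for all $\alpha\notin J$. Unions of saturated sets are saturated. Each $d(\beta)$ is finite and each $\varphi(A_\beta)$ has finite support, so every index lies in a countable saturated set.

Consider pairs $(J,(h_\alpha)_{\alpha\in J})$ with $J$ saturated and $\sum_{\alpha\in J}h_\alpha\varphi_\alpha=f$ on $K(J)$. The empty pair is one. By saturation, the union of a chain of such pairs is again such a pair. By Zorn's lemma there is a maximal one. Suppose that its set $J$ is not $[0,\sigma)$.

Choose a countable saturated set $I\not\subseteq J$. Enumerate $I\setminus J$ as a finite or infinite sequence $\alpha_0,\alpha_1,\dots$ so that every set
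$$J_m=J\cup\{\alpha_0,\dots,\alpha_{m-1}\}$$
is closed. To do this, write $I$ as an increasing union of finite closed sets, and list the new elements of each in increasing order.

We choose $h_{\alpha_0},h_{\alpha_1},\dots$ so that
$$e_m=f-\sum_{\beta\in J_m}h_\beta\varphi_\beta|_K\quad\text{vanishes on }K(J_m).$$
This holds for $m=0$. Assume it for $m$, and put $\alpha=\alpha_m$. By (3.1) there is $u:S_\alpha\to X$ with $e_m=u\psi_\alpha$ on $K(J_{m+1})$. Since $J$ is saturated, $\varphi_\alpha(K(J))=0$. Therefore
$$N=\varphi_\alpha(K(J_{m+1}))=\varphi_\alpha(A_{\alpha_0}+\dots+A_{\alpha_m})$$
is finitely generated. Moreover, $\pi_\alpha(N)=\psi_\alpha(K(J_{m+1}))=S_\alpha$.

By (∗) there is $h_\alpha:D_\alpha\to X$ that agrees with $u\pi_\alpha$ on $N$. On $K(J_{m+1})$ we then have $h_\alpha\varphi_\alpha=u\psi_\alpha=e_m$, so $e_{m+1}$ vanishes there. This completes the recursion.

Let $x\in K(J\cup I)$. The support of $\varphi(x)$ is a finite subset of $J\cup I$. So for some $m$ this support lies in $J_m$ and $x\in K(J_m)$. Then $e_m(x)=0$ says that $\sum_{\beta\in J\cup I}h_\beta\varphi_\beta(x)=f(x)$.

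We have extended the maximal pair to $J\cup I$, a contradiction. Hence (3.5) has a solution, and $X\in\mathcal C$. ∎

## 4. Proof of Theorem A

From now on $\mathcal G=\mathcal{GP}$, so "proper" means "G-exact". We use that $\mathcal{GP}_n$ is closed under summands, and that finiteness of Gorenstein projective dimension has the two-out-of-three property [Ho, Proposition 2.19 and Theorem 2.24].

**Lemma 4.1.** *Let $M\in\mathcal{GP}_n$ with $n\ge1$. If $X_n\to\dots\to X_1\to X\to0$ is exact and all $X_j\in M^\perp$, then $X\in M^\perp$.*

*Proof.* Let $0\to K\to G\to M\to0$ be an $n$-presentation, and put $Y=\operatorname{Ker}(X_1\to X)$. Since $\operatorname{pd}K\le n-1$, dimension shifting along $X_n,\dots,X_2$ gives $\operatorname{Ext}^{\ge1}(K,Y)=0$. Hence $\operatorname{Ext}^{\ge1}(K,X)=0$. Also, every map $K\to X$ lifts to $X_1$, and so extends to $G$. Now apply (2.1). ∎

**(3)⇔(4).** One direction is Theorem 3.1. Conversely, let $K$ be perfect. Then $\operatorname{Ext}^i(K,-)$ commutes with direct sums, and every map from $K$ to a direct sum lands in a finite subsum. By (2.1), $M^\perp$ is closed under direct sums for every $n$-finite $M$.

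**(2)⇒(3).** The class $\operatorname{Gen}_nT$ is closed under direct sums.

**(3)⇒(1).** Condition (iii) is Lemma 2.1. The closure properties in (ii) follow from the hypothesis and the long exact sequence.

Let $X$ be Gorenstein injective. There is an exact sequence $0\to X'\to I\to X\to0$ with $I$ injective and $X'$ Gorenstein injective. Iterating this and shifting dimension shows that $\operatorname{Ext}^{\ge1}(K,-)$ vanishes on Gorenstein injective modules if $\operatorname{pd}K<\infty$. So any map $K\to X$ lifts to $I$, and hence extends along any monomorphism $K\to G$. By (2.1), $X\in\mathcal C$.

For (i), let $\mathcal Y=\{Y:\operatorname{Ext}^{\ge1}(\mathcal{GP},Y)=0\}$. Cortés-Izurdiaga and Šaroch proved that, over any ring, $\operatorname{Ext}^1(N,\mathcal Y)=0$ implies $N\in\mathcal{GP}$ [CS, Corollary 3.4].

Let $Y\in\mathcal Y$, and let $Y_n$ be its $n$-th cosyzygy. All cosyzygies of $Y$ lie in $\mathcal Y$, and short exact sequences with left term in $\mathcal Y$ are proper. Hence $E^i(S,Y_n)\cong E^{i+n}(S,Y)=0$ for $S\in\mathcal S$ and $i\ge1$. So $Y_n\in\mathcal C$. For $M\in{}^\perp\mathcal C$ we get
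$$\operatorname{Ext}^1(\Omega^nM,Y)\cong\operatorname{Ext}^1(M,Y_n)=E^1(M,Y_n)=0 .$$
Thus $\Omega^nM\in\mathcal{GP}$, that is, $M\in\mathcal{GP}_n$.

**(1)⇒(2).** Put $\mathcal L={}^\perp\mathcal C\subseteq\mathcal{GP}_n$ and $\mathcal W=\mathcal L\cap\mathcal C$. Both classes are closed under direct sums, summands and proper extensions.

*We have $\mathcal C=\mathcal L^\perp$.* Let $L\in\mathcal L$ and $X\in\mathcal C$. By Lemma 2.1 and (iii), there are proper monomorphisms $X\to V\to X'$ with $V\in L^\perp$ and $X'\in\mathcal C$. Their composite is proper, and it induces zero on $E^i(L,-)$ for $i\ge1$. Its cokernel $X''$ lies in $\mathcal C$ by (ii). So $E^i(L,X'')\to E^{i+1}(L,X)$ is onto. Induction on $i$ gives $\mathcal C\subseteq\mathcal L^\perp$. Conversely, the sequence in (iii) splits if $X\in\mathcal L^\perp$, and then $X\in\mathcal C$.

*Coresolutions.* Let $G\in\mathcal{GP}$ and $L^0=G$. As in [AC, MY], iterating (iii) gives proper sequences $0\to L^j\to W^j\to L^{j+1}\to0$ with $L^{j+1}\in\mathcal L$ and $W^j\in\mathcal W$. For $L\in\mathcal L$ and $i\ge1$ we have $E^i(L,L^n)\cong E^{i+n}(L,G)=0$. So $L^n\in\mathcal W$. Stopping with $W^n=L^n$, we obtain a G-exact sequence
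$$0\to G\to W^0\to\dots\to W^n\to0,\qquad W^j\in\mathcal W.\tag{4.1}$$

*Construction of $T$.* Let $H_0\in\mathcal{GP}$ be any module with $\Lambda$ as a summand. Given $H_r$, let $T_r$ be the direct sum of the modules $W^j$ in a sequence (4.1) for $H_r$. Let $H_{r+1}$ be the middle term of an $n$-presentation of $T_r$. Put
$$T=\bigoplus_{r\ge0}T_r\in\mathcal W .$$
Then $T$ has a proper resolution $R_\bullet$ with $R_0=\bigoplus_{r\ge1}H_r$ and $R_i$ projective for $i\ge1$. Lemma 4.1 gives
$$\operatorname{Gen}_nT\subseteq\mathcal L^\perp=\mathcal C\subseteq T^\perp .$$

*The remaining inclusion.* Let $X\in T^\perp$. Let $p:T^{(I)}\to X$ be the evaluation map, where $I=\operatorname{Hom}(T,X)$, and put $Y=\operatorname{Ker}p$.

In the sequence (4.1) for $H_r$, descending induction on $j$ gives $E^{\ge1}(L^j,X)=0$. So every map $H_r\to X$ extends to the summand $W^0$ of $T$, and hence factors through $p$. Taking $r=0$ shows that $p$ is onto. It follows that
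$$0\to\operatorname{Hom}(R_\bullet,Y)\to\operatorname{Hom}(R_\bullet,T^{(I)})\to\operatorname{Hom}(R_\bullet,X)\to0$$
is exact, although $p$ need not be proper.

The map $\operatorname{Hom}(T,p)$ is onto, and $T^{(I)}$ and $X$ lie in $T^\perp$. The cohomology sequence therefore gives $Y\in T^\perp$. Repeating the argument with $Y$, and so on, shows that $X\in\operatorname{Gen}_nT$. ∎

## 5. Proofs of Theorem B and Corollary C

### Proof of Theorem B

**(2)⇒(3).** Run the preceding construction with $H_0=\Lambda\oplus H$. For $X\in\mathcal C$, the map $\operatorname{Hom}(H,p)$ is onto, so $p$ is now proper. Its kernel lies in $\mathcal C$, so $p$ splits if $X\in\mathcal W$. Thus $\mathcal W=\operatorname{Add}T$. By (4.1), $T$ is Gorenstein $n$-tilting.

**(3)⇒(1).** The class of all modules is a Gorenstein $1$-tilting class, by Theorem A with $\mathcal F=\varnothing$.

**(1)⇒(2).** Let $T$ be Gorenstein $n$-tilting, and let $G_T\to T$ be the epimorphism of an $n$-presentation. We show that every $G\in\mathcal{GP}$ lies in $\operatorname{Add}(\Lambda\oplus G_T)$.

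There is a proper sequence $0\to G\xrightarrow{j}T^0\to L\to0$ with $T^0\in\operatorname{Add}T$. There is also a proper epimorphism $q:G_T^{(I)}\to T^0$. The module $L$ has finite Gorenstein projective dimension, so it has a presentation $0\to K_L\to G_L\to L\to0$ with $\operatorname{pd}K_L<\infty$.

Lift $G_L\to L$ to $b:G_L\to T^0$. Then $s=(j,b):G\oplus G_L\to T^0$ is onto, with kernel isomorphic to $K_L$. So $s$ is proper, and we can write $j=qa$ and $q=sc$.

Let $\iota:G\to G\oplus G_L$ be the inclusion. Then $s(\iota-ca)=0$, so $\iota-ca$ factors through $K_L$. Every map $G\to K_L$ lifts along an epimorphism $P\to K_L$ with $P$ projective, since the kernel has finite projective dimension. Composing with the projection to $G$ shows that $1_G$ factors through $G_T^{(I)}\oplus P$, as required.

**Artin algebras.** We use three known results.

- Over a virtually Gorenstein Artin algebra, every Gorenstein projective module is a direct limit of finitely generated Gorenstein projective modules [BK].
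- An Artin algebra is virtually Gorenstein and CM-finite if and only if every Gorenstein projective module is a direct sum of finitely generated modules [Be, Theorem 4.10].
- If $\operatorname{Add}H$ is closed under products, then $H$ is $\Sigma$-pure-injective, so pure submodules of modules in $\operatorname{Add}H$ are summands ([KS]; see also [GT, Chapter 2]).

By the second result, a CM-finite virtually Gorenstein Artin algebra satisfies (2).

Conversely, let $\Lambda$ be a virtually Gorenstein Artin algebra with $\mathcal{GP}=\operatorname{Add}H$. The class $\mathcal{GP}$ is closed under products. Indeed, products of projectives are projective, and an acyclic complex of projectives is totally acyclic exactly when it stays acyclic under the product-preserving functor $D(\Lambda)\otimes_\Lambda-$.

By the first result, each $G\in\mathcal{GP}$ is a pure quotient of a direct sum of finitely generated modules in $\mathcal{GP}$. By the third, this quotient map splits. By the Crawley–Jónsson–Warfield theorem, $G$ is itself a direct sum of finitely generated modules. By the second result, $\Lambda$ is CM-finite. ∎

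### Proof of Corollary C

A finitely generated module in $\mathcal{GP}_n$ has an $n$-presentation with finitely generated terms [AB]. So it is $n$-finite, and $\mathcal R^\perp$ is a Gorenstein $n$-tilting class by Theorem A.

The class $\mathcal R^\perp$ is defined by injectivity with respect to maps between finitely presented modules, as in the proof of Lemma 2.1. So it is definable, that is, closed under products, direct limits and pure submodules.

*Surjectivity.* Let $\mathcal C=\mathcal F^\perp$ as in Theorem A(4), and let $G/K\in\mathcal F$ with $K$ perfect. By [Be], $G$ is a direct sum of finitely generated modules. So $G=G'\oplus G''$ with $G'$ finitely generated and $K\subseteq G'$. Then $(G/K)^\perp=(G'/K)^\perp$.

Hence $\mathcal C=\mathcal R^\perp$ for $\mathcal R={}^\perp\mathcal C\cap\operatorname{mod}\Lambda$. This class has the required closure properties, because $E^{\ge1}({}^\perp\mathcal C,\mathcal C)=0$.

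*Injectivity.* We show that every finitely generated $M\in{}^\perp(\mathcal R^\perp)$ lies in $\mathcal R$. By (i), $M$ has an $n$-presentation $0\to K\to G\to M\to0$ with finitely generated terms.

Construct $K\subseteq V\in\mathcal R^\perp$ as in Lemma 2.1, using finitely generated presentations. All the cokernels $G_\alpha/K_\alpha$ then lie in $\mathcal R$. The inclusion $K\to V$ extends to a map $g:G\to V$.

Since $G$ and all $K_\alpha$ are finitely generated, $g(G)$ and the image of each attaching map involve only finitely many of the $G_\alpha$. Closing under these finite, well-founded dependencies gives a submodule $V'\supseteq K+g(G)$ of $V$ that is obtained from $K$ by finitely many of the pushouts. So $K\to V'$ is proper and $V'/K\in\mathcal R$.

Let $U$ be the pushout of $G\leftarrow K\to V'$. The sequence $0\to G\to U\to V'/K\to0$ is proper, so $U\in\mathcal R$. The sequence $0\to V'\to U\to M\to0$ splits, because $K\to V'$ extends to $G$. Thus $M\in\mathcal R$. ∎

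## 6. Proof of Theorem D

Let $k$ be a field and $A=k[x,y,z]/(x^2,y^2,z^2)$. Let $\Lambda$ be the algebra of triangular $2\times2$ matrices over $A$. It has dimension $24$, and it is Gorenstein because $A$ is self-injective.

A $\Lambda$-module is an $A$-linear map $(X_1\to X_0)$. The modules $P_0=(0\to A)$ and $P_1=(A\xrightarrow{1}A)$ are projective, and $P_0\subseteq P_1$.

For every $A$-module $U$, the module $(0\to U)$ is Gorenstein projective. To see this, let $Q^\bullet$ be a complete projective resolution of $U$ over $A$. Then $(0\to Q^\bullet)$ is an acyclic complex of projectives, and
$$\operatorname{Hom}_\Lambda((0\to Q^\bullet),X)=\operatorname{Hom}_A(Q^\bullet,X_0)$$
is acyclic for every projective $X$.

For $u\in U$, let $M(U,u)$ be the cokernel of the monomorphism
$$P_0\to P_1\oplus(0\to U),\qquad1\mapsto(1,u).$$
This module is $1$-finite, so $M(U,u)^\perp$ is a Gorenstein $1$-tilting class. By (2.1),
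$$(0\to Y)\in M(U,u)^\perp\iff Y=\{f(u):f\in\operatorname{Hom}_A(U,Y)\}.\tag{6.1}$$

**The classes.** For an $A$-module $Y$, define
$$\Phi_0(Y)=Y,\qquad\Phi_{\beta+1}(Y)=\{xa:a\in Y,\ ya\in\Phi_\beta(Y)\},$$
with intersections at limit ordinals. There are pointed $A$-modules $(W_\beta,w_\beta)$ with
$$\Phi_\beta(Y)=\{f(w_\beta):f\in\operatorname{Hom}_A(W_\beta,Y)\}\quad\text{for all }Y.$$
They are constructed as follows.

- Take $(W_0,w_0)=(A,1)$.
- Put $W_{\beta+1}=(W_\beta\oplus A)/A(w_\beta,-y)$, and let $w_{\beta+1}$ be the class of $(0,x)$.
- For a limit ordinal $\beta$, take the quotient of $\bigoplus_{\gamma<\beta}W_\gamma$ that identifies all the $w_\gamma$.

Put $U_\beta=(W_\beta\oplus A)/A(w_\beta,-z)$, let $u_\beta$ be the class of $(0,1)$, and set $\mathcal C_\beta=M(U_\beta,u_\beta)^\perp$. By (6.1),
$$(0\to Y)\in\mathcal C_\beta\iff zY\subseteq\Phi_\beta(Y).\tag{6.2}$$

**They are distinct.** We use the $k[t]$-analogues of Walker's simply presented abelian $p$-groups. Fix an ordinal $\alpha$. Let $N$ be the vector space whose basis consists of the finite sequences of ordinals $\alpha=\alpha_0>\dots>\alpha_r$. Let $t$ act by deleting the last entry, and let it kill $v=(\alpha)$.

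By transfinite induction, $t^\beta N$ is spanned by the sequences with last entry at least $\beta$. So $v\in t^\beta N$ if and only if $\beta\le\alpha$.

Let $N'=\{a':a\in N\}$ be a copy of $N$, and put $Y_\alpha=N\oplus N'\oplus ke$. Define
$$xa=(ta)',\qquad ya=a'\quad(a\in N),\qquad ze=v',$$
and let all other actions of $x,y,z$ on the three summands be zero. All products of two variables act as zero, so $Y_\alpha$ is an $A$-module.

Induction gives $\Phi_\beta(Y_\alpha)=(t^\beta N)'$ for $\beta\ge1$, and we have $zY_\alpha=kv'$. By (6.2), $(0\to Y_\alpha)\in\mathcal C_\beta$ if and only if $\beta\le\alpha$. Hence the classes $\mathcal C_\beta$, $\beta\ge1$, are pairwise distinct.

There is only a set of definable classes, since each is axiomatized by a set of first-order sentences in the language of $\Lambda$-modules. There is also only a set of classes $\mathcal S^\perp$ with all members of $\mathcal S$ of cardinality at most $\kappa$. So some $\mathcal C_\beta$ is of neither kind. ∎

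## References

- **[AB]** M. Auslander, R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989), 5–37.
- **[AC]** L. Angeleri Hügel, F. U. Coelho, *Infinitely generated tilting modules of finite projective dimension*, Forum Math. 13 (2001), 239–250.
- **[AM]** A. Argudín-Monroy, O. Mendoza-Hernández, *Relative tilting theory in abelian categories II: $n$-$\mathcal X$-tilting theory*, arXiv:2112.14873.
- **[Ba]** S. Bazzoni, *A characterization of $n$-cotilting and $n$-tilting modules*, J. Algebra 273 (2004), 359–372.
- **[Be]** A. Beligiannis, *On algebras of finite Cohen–Macaulay type*, Adv. Math. 226 (2011), 1973–2019.
- **[BH]** S. Bazzoni, D. Herbera, *One dimensional tilting modules are of finite type*, Algebr. Represent. Theory 11 (2008), 43–61.
- **[BK]** A. Beligiannis, H. Krause, *Thick subcategories and virtually Gorenstein algebras*, Illinois J. Math. 52 (2008), 551–562.
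- **[BS]** S. Bazzoni, J. Šťovíček, *All tilting modules are of finite type*, Proc. Amer. Math. Soc. 135 (2007), 3771–3781.
- **[CS]** M. Cortés-Izurdiaga, J. Šaroch, *The cotorsion pair generated by the Gorenstein projective modules and $\lambda$-pure-injective modules*, arXiv:2104.08602.
- **[DWZC]** Z. Di, J. Wei, X. Zhang, J. Chen, *Tilting subcategories with respect to cotorsion triples in abelian categories*, Proc. Roy. Soc. Edinburgh Sect. A 147 (2017), 703–726.
- **[GT]** R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., de Gruyter, 2012.
- **[Ho]** H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004), 167–193.
- **[KS]** H. Krause, M. Saorín, *On minimal approximations of modules*, Contemp. Math. 229 (1998), 227–236.
- **[MV]** F. Marks, J. Vitória, *Silting and cosilting classes in derived categories*, arXiv:1704.06484.
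- **[MY]** P. Moradifar, S. Yassemi, *Infinitely generated Gorenstein tilting modules*, arXiv:1812.09349.
- **[Sa]** J. Sauter, *Tilting theory in exact categories*, arXiv:2208.06381.
- **[ST]** J. Šťovíček, J. Trlifaj, *All tilting modules are of countable type*, Bull. London Math. Soc. 39 (2007), 121–132.
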